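# Pseudodifferential characterization and propagation of Colombeau singularities at generalized covectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto and Hörmann characterized the $\mathcal G^\infty$ wave front set by slow scale operators that are elliptic on a fixed conic neighbourhood. We prove the characterization for arbitrary $\varepsilon$-dependent subsets of phase space, down to a single moving covector. We then prove a propagation theorem for slow scale operators of any order with real principal symbol, with no convergence or stability assumption on the Hamilton flow. Singularities travel along curves that solve Hamilton's equations up to an error $O(\varepsilon^c)$, and this error cannot be removed. Along stable bicharacteristics we give a necessary and sufficient condition for propagation.

## 1. Introduction

### 1.1 Previous results

Let $\Omega\subset\mathbb R^n$ be open and let $\mathcal G(\Omega)$ be the special Colombeau algebra. Its subalgebra $\mathcal G^\infty(\Omega)$ consists of the elements whose derivatives are, on each compact set, all $O(\varepsilon^{-N})$ with a single $N$. A point $(x_0,\xi_0)$ lies outside $\mathrm{WF}_g(u)$ if there are a test function $\phi$ with $\phi(x_0)=1$ and a number $N$ such that, on a conic neighbourhood of $\xi_0$, we have $\langle\xi\rangle^k\widehat{\phi u_\varepsilon}(\xi)=O(\varepsilon^{-N})$ for every $k$.

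The main theorem of Garetto and Hörmann [GH] is
$$\mathrm{WF}_g(u)=\bigcap_{a(x,D)u\in\mathcal G^\infty}\mathrm{Ell}_{\rm sc}(a)^c. \tag{1}$$
Here $a(x,D)$ is properly supported with slow scale symbol of order $0$. The set $\mathrm{Ell}_{\rm sc}(a)$ is defined by a slow scale lower bound on a fixed conic neighbourhood. They also show that $\varepsilon$-independent operators suffice. They deduce propagation of singularities for first-order differential equations with smooth, $\varepsilon$-independent coefficients.

The strongest related results that I know are the following.

* Garetto [G] extended the theory to duals of Colombeau algebras. Regularity under hypoellipticity estimates on fixed neighbourhoods is proved in [GGO, HOP].
* Vernaeve [V1, V2] defined a finer wave front set, consisting of generalized points and generalized directions, and proved its consistency with $\mathrm{WF}_g$. His motivation was propagation under generalized operators. I know of no analogue of (1), and no propagation theorem, for this set.
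* Garetto and Oberguggenberger [GO] computed wave front sets for first-order hyperbolic differential equations with generalized coefficients, when the coefficients depend only on time or the Hamilton flow has a limit. Particular equations with discontinuous coefficients are treated in [HdH, DO].

Theorem A below contains (1) and extends it to Vernaeve's set and to a strictly finer one. Theorems B, C and D are propagation theorems for generalized operators of any order, and they need no limit of the flow. To my knowledge all four are new. We do not treat duals or symbols of type $(\rho,\delta)\ne(1,0)$.

### 1.2 Definitions

Nets are indexed by a set $I\subset(0,1]$ that accumulates at $0$. A *restriction* of a net is its restriction to a smaller such set. Statements about nets are meant for all small $\varepsilon\in I$, and we usually omit the index. Put $L=\log(1/\varepsilon)$.

A net of numbers is

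* *moderate* if it is $O(\varepsilon^{-N})$ for some $N$;
* *negligible* if it is $O(\varepsilon^N)$ for all $N$;
* *slow* if it is $O(\varepsilon^{-\delta})$ for all $\delta>0$.

A *slow radius* is a net $r\in(0,1]$ with $1/r$ slow. A net of functions is negligible on a net of sets if the supremum of its modulus there is negligible.

A net of symbols in $S^m=S^m_{1,0}$ is *slow* if each seminorm is slow. It is *uniformly moderate* if, over each compact subset of $\Omega$, all seminorms are $O(\varepsilon^{-N})$ with a single $N$. These correspond to the slow scale and the regular symbols of [GH].

Give $\mathbb R^{2n}$ the complete metric $g=dx^2+\langle\xi\rangle^{-2}d\xi^2$, with distance $d$ and closed balls $B(X,r)$. Write $K^r=\{Y:d(Y,K)\le r\}$ and $\pi(x,\xi)=(x,\xi/|\xi|)$. We identify conic sets with their images under $\pi$. Put
$$Z_j=\{(x,\xi):\ |x|\le\varepsilon^{-j},\ \varepsilon^{-1/j}\le|\xi|\le\varepsilon^{-j}\}.$$
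A *covector* is a net $X=(X_\varepsilon)_{\varepsilon\in I}$ that lies in $Z_j$ for some $j$. When we work on $\Omega$, all covectors, nets of sets and nets of curves are assumed to lie over a fixed compact subset of $\Omega$.

Fix $\varphi\in C_c^\infty(\{|x|<1\})$ with $\int\varphi=1$, and let
$$Wu(y,\eta)=\int u(x)\,\varphi\big(\langle\eta\rangle^{1/2}(x-y)\big)e^{-ix\cdot\eta}\,dx .$$
A covector $X$ is *singular* for $u$ if, for some $j$,
$$\sup_{B(X,\varepsilon^{1/j})}|Wu|\ge\varepsilon^j. \tag{2}$$
It is *regular* for $u$ if $Wu$ is negligible on $B(X,r)$ for some slow radius $r$. Let $\Sigma(u)$ be the set of singular covectors, with all possible index sets. These notions are local and do not depend on the representative of $u$. By Theorem A they do not depend on $\varphi$.

A uniformly moderate symbol $a$ is *hypoelliptic at* $X=(x,\xi)$ if
$$\frac1{a(X)}\ \text{ is moderate, and }\ \langle\xi\rangle^{|\alpha|}\,\frac{\partial_\xi^\alpha\partial_x^\beta a(X)}{a(X)}\ \text{ is slow for all }\alpha,\beta .$$
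This condition involves only one point for each $\varepsilon$. It holds if $a$ is slow of order $m$ and $\langle\xi\rangle^m/a(X)$ is slow.

### 1.3 The characterization

**Theorem A.** *Let $u\in\mathcal G(\Omega)$, and let $K=(K_\varepsilon)$ be any net of subsets of $T^*\Omega$ over a compact set. The following are equivalent.*

* *(a) No singular covector of $u$ lies in $K$.*
* *(b) There are a properly supported operator $a(x,D)$ with slow symbol of order $0$ and a slow net $s$ such that $a(x,D)u\in\mathcal G^\infty(\Omega)$ and $|a|\ge\frac12$ on $K\cap\{|\xi|\ge s\}$.*
* *(c) For each covector $X$ in $K$ there is a properly supported operator $A$, with uniformly moderate symbol hypoelliptic at $X$, such that $X$ is regular for $Au$.*

*Moreover:*

* *(i) $(x_0,\xi_0)\notin\mathrm{WF}_g(u)$ if and only if these conditions hold for a fixed conic neighbourhood of $(x_0,\xi_0)$. Thus $\mathrm{WF}_g(u)$ is the closure of the set of limits of $\pi X$, $X\in\Sigma(u)$.*
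* *(ii) $u$ is microlocally regular in Vernaeve's sense at $([x_\varepsilon],[\vartheta_\varepsilon])$, where $|\vartheta_\varepsilon|=1$, if and only if they hold for the ray $K_\varepsilon=\{(x_\varepsilon,\lambda\vartheta_\varepsilon):\lambda>0\}$.*
* *(iii) Over each open set $\Omega'\Subset\Omega$, the intersection in (1) is attained by a single operator.*

The proof does not use (1), which is the case (i).

### 1.4 Propagation

Write $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$. We consider a stationary setting and an evolution setting. In both, $T$ is a positive slow net.

**(S)** $P$ is properly supported on $\Omega$ with symbol $p+q$, where $p$ is real and slow of order $m$, and $q$ is slow of order $m-1$. We put
$$H=H_{\langle\xi\rangle^{1-m}p},\qquad \sigma=\langle\xi\rangle^{1-m}\Big(\operatorname{Im}q+\tfrac12\sum_i\partial_{x_i}\partial_{\xi_i}p\Big). \tag{3}$$
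For $u\in\mathcal G(\Omega)$ we write $u(t)=u$ and $f(t)=Pu$.

**(E)** $P(t)$ acts on $\mathbb R^n$ and has symbol $p(t)+q(t)$, smooth in $t$, with $p$ real. The symbols $p$ and $\partial_tp$ are slow of order $1$, and $q$ is slow of order $0$, uniformly in $(t,x)\in\mathbb R^{1+n}$. We define $H$ and $\sigma$ by (3) with $m=1$. The nets $u\in C^1([0,T];H^\infty)$ and $f=(D_t+P)u$ have moderate Sobolev norms, uniformly in $t$.

The *defect* of a Lipschitz curve $\gamma:[0,t]\to\mathbb R^{2n}$ is
$$e(\gamma)=\int_0^t|\dot\gamma(s)-H(s,\gamma(s))|_g\,ds .$$

**Theorem B.** *In setting (S), let $K\subset Z_j$ be a net of compact sets containing no singular covector of $Pu$. Suppose that $T\sigma\ge-CL$ on $K$ for some constant $C$. Let $X\in\Sigma(u)$ lie in $K$. Then there are $c>0$ and a net of Lipschitz curves $\gamma:[0,T']\to K$, with $\gamma(0)=X$ and $T'\le T$, such that:*

1. *$e(\gamma)\le\varepsilon^c$, and $|p|\le\varepsilon^c\langle\xi\rangle^m$ on $\gamma$;*
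2. *$\gamma(t)\in\Sigma(u)$ for every net $t\in[0,T']$;*
3. *for each small $\varepsilon$, either $T'=T$ or $\gamma(T')\in\partial K$.*

The condition on $\sigma$ is automatic if $P$ is formally self-adjoint. So the theorem covers $\partial_t^2-\sum\partial_ic_{ik}\partial_k$, where $(c_{ik})$ is any real symmetric matrix of distributions mollified at any slow radius.

Call a net of exact integral curves $\gamma:[0,T]\to Z_j$ of $H$ *stable* if the linearized flow from $\gamma(s)$ to $\gamma(t)$ has slow $g$-norm, uniformly in $s,t\in[0,T]$.

**Theorem C.** *In either setting, let $\gamma$ be stable. Suppose that $\gamma(0)\in\Sigma(u(0))$, and that $\gamma(t)$ is regular for $f(t)$ for every net $t\in[0,T]$. Then $\gamma(t)\in\Sigma(u(t))$ for every such net if and only if, for some constant $C$,*
$$\min_{0\le t\le T}\int_0^t\sigma(s,\gamma(s))\,ds\ge-CL. \tag{4}$$
*In particular, suppose in setting (E) that $f$ is negligible and*
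$$\int_0^T\max_{1\le|\alpha|+|\beta|\le2}\ \sup_{x,\xi}\ \langle\xi\rangle^{|\alpha|-1}|\partial_\xi^\alpha\partial_x^\beta p|\,dt=o(L),\qquad\int_0^T\sup_{x,\xi}|\operatorname{Im}q|\,dt=O(L). \tag{5}$$
*Then $\Sigma(u(t))=\Phi_t\Sigma(u(0))$, where $\Phi_t$ is the flow of $H$.*

With Theorem A(i), this determines $\mathrm{WF}_g(u(t))$ exactly, whether or not the flow converges. Section 6 shows that $o(L)$ in (5) cannot be replaced by a bound $\nu L$, however small $\nu>0$ is.

The last theorem concerns only the ordinary wave front set. If $p$ is homogeneous for $|\xi|\ge1$, let $h_\varepsilon$ be the vector field on $S^*\Omega=\Omega\times S^{n-1}$ induced by $|\xi|^{1-m}H_{p_\varepsilon}$. Put
$$\mathcal F(z)=\bigcap_{\delta>0}\overline{\operatorname{conv}}\,\{h_\varepsilon(z'):\varepsilon<\delta,\ |z'-z|<\delta\}.$$

**Theorem D.** *In setting (S), let $p$ be homogeneous of degree $m$ for $|\xi|\ge1$. Suppose that $\nabla_{x,\xi}p_\varepsilon$ is locally bounded on $S^*\Omega$, uniformly in $\varepsilon$. Suppose also that $\sigma=O(L)$ on each $Z_j$ over each compact set. Then $\mathrm{WF}_g(u)\setminus\mathrm{WF}_g(Pu)$ is a union of locally Lipschitz curves satisfying $\dot z\in\mathcal F(z)$ almost everywhere. In each time direction, each curve either exists forever or leaves every compact subset of $S^*\Omega\setminus\mathrm{WF}_g(Pu)$. If $p_\varepsilon\to p_0$ locally uniformly, the curves lie in $\{p_0=0\}$.*

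For example, take a differential operator of order $m$ on $\mathbb R^n$ with real, locally Lipschitz leading coefficients. Let the coefficients of order $m-1$ be locally bounded, and let the others be arbitrary distributions. Regularize with a nonnegative compactly supported mollifier at a slow radius $r\to0$. Then $\sigma=O(1)$ locally on each $Z_j$, so Theorem D applies. Since $h_\varepsilon$ is an average of the original Hamilton field, the curves are null bicharacteristics in Filippov's sense. For $C^{1,1}$ leading coefficients they are unique, and we obtain the conclusion of the Duistermaat–Hörmander theorem [DH] for $\mathrm{WF}_g$.

For distributional solutions of rough equations there are related results on defect measures [BDL] and on Sobolev wave front sets [S, R]. They do not concern $\mathcal G^\infty$ regularity.

**Sources of the method.** The transform $W$ is a variant of that of Córdoba and Fefferman [CF]. Resolving the size of the frequency is standard in semiclassical analysis [Z]. Slow neighbourhoods and the diagonal argument are used as in [V1]. The energy estimate is Hörmander's positive commutator method [H1]. We build its escape function from a control problem, in the spirit of Conley's alternative between pseudo-orbits and Lyapunov functions [C].

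## 2. Tools

**Diagonal principle.** Suppose that, for each $j$, a statement $\mathcal P(j,\varepsilon)$ holds for small $\varepsilon$. Then $\mathcal P(j_\varepsilon,\varepsilon)$ holds for small $\varepsilon$ if $j_\varepsilon\to\infty$ slowly enough. In that case $\varepsilon^{1/j_\varepsilon}$ is a slow radius and $\varepsilon^{j_\varepsilon}$ is negligible.

It follows that a covector is regular if and only if none of its restrictions is singular. Also, it is singular if and only if none of its restrictions is regular. Indeed, if it is not singular, choose $\varepsilon_j\downarrow0$ such that (2) fails for $j$ at $\varepsilon_j$, and restrict to this sequence.

**Localization.** Write $\mathrm{Op}(a)=a(x,D)$, and let $\|\cdot\|_s$ be the norm of $H^s(\mathbb R^n)$. We use three global classes:

* $\mathcal H$, the nets with all Sobolev norms moderate;
* $\mathcal H^\infty$, the nets with all Sobolev norms $O(\varepsilon^{-N})$ for a single $N$;
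* $\mathbf S^m$, the slow symbols with estimates uniform in $x\in\mathbb R^n$.

If $a(x,D)$ is properly supported and $\phi\in C_c^\infty(\Omega)$, then $\phi\,a(x,D)u=\mathrm{Op}(\phi a)(\psi u)$ in $\mathcal G(\Omega)$ for a suitable $\psi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}\phi$. So local questions reduce to these classes. A uniformly moderate symbol becomes an element of $\varepsilon^{-N}\mathbf S^m$, and the factor $\varepsilon^{-N}$ affects neither regularity nor hypoellipticity.

**Calculus.** We use the adjoint and composition expansions, Sobolev boundedness, and the sharp Gårding inequality
$$\operatorname{Re}(\mathrm{Op}(b)v,v)\ge-C\|v\|_{-1/2}^2\qquad(0\le b\in S^0);$$
see [H2, Theorems 18.1.7, 18.1.8, 18.1.13, 18.1.14]. Each constant and each remainder seminorm is bounded by a seminorm of the symbol, or by a product of two such seminorms. Hence these results hold in $\mathbf S^m$ with slow constants. The letter $\omega$ denotes a slow net $\ge1$.

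If $a\in\mathbf S^m$ is supported in $Z_j$, then
$$\varepsilon^{-k/j}a\in\mathbf S^{m+k}\quad\text{for all }k\ge0. \tag{6}$$
Say that an operator in $\mathrm{Op}\,\mathbf S^m$ *lives on* a net of closed sets $U\subset Z_j$ if, for every $k$, its symbol is an element of $\mathbf S^m$ supported in $U$ plus an element of $\varepsilon^k\mathbf S^{-k}$. By (6) and the expansions, this property is preserved by taking adjoints and by composing on either side with slow operators. If $G$ lives on $U$ and a slow symbol $b$ vanishes near $U$, then the products of $G$ with $\mathrm{Op}(b)$ or $\mathrm{Op}(b)^*$, in either order, have negligible norm between any two Sobolev spaces.

**Cutoffs.** Fix a smooth $\rho\ge0$ of integral $1$, supported in the unit ball of $\mathbb R^{2n}$. For bounded measurable $b$ and $0<r\le1/10$, put
$$M_rb(x,\xi)=\int b(x+ry,\ \xi+r\langle\xi\rangle\eta)\,\rho(y,\eta)\,dy\,d\eta .$$
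This is an average of values of $b$ within distance $2r$. Changing variables and differentiating the kernel gives
$$|\partial_\xi^\alpha\partial_x^\beta M_rb|\le C_{\alpha\beta}\,r^{-|\alpha|-|\beta|}\langle\xi\rangle^{-|\alpha|}\sup|b| .$$
For a net of sets $K$ and a slow radius $r$, the *cutoff for $(K,r)$* is $\chi=M_{r/10}1_{K^{3r/4}}$. It lies in $\mathbf S^0$, takes values in $[0,1]$, equals $1$ on $K^{r/2}$, and is supported in $K^r$.

Finally, integration by parts and the Cauchy–Schwarz inequality give
$$|Wv(y,\eta)|\le C_k\langle\eta\rangle^{-k}\|v\|_{2k},\qquad k=0,1,\dots \tag{7}$$
So every covector is regular for $v$ if $v\in\mathcal H^\infty$, or if $\|v\|_0$ is negligible.

**Lemma 1.** *Let $u\in\mathcal H$, and let $a\in\mathbf S^m$ be supported in $|x|\le\varepsilon^{-j_0}$. Suppose that $Wu$ is negligible on $\operatorname{supp}a\cap Z_j$ for every $j$. Then there is $N$, depending only on $u$ and $j_0$, such that for every $k$*
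$$\sup_\xi\ \langle\xi\rangle^k\Big|\int e^{-ix\cdot\xi}a(x,\xi)u(x)\,dx\Big|=O(\varepsilon^{-N}),\qquad\|\mathrm{Op}(a)u\|_k=O(\varepsilon^{-N}). \tag{8}$$
*If $a$ is supported in some $Z_j$, then all Sobolev norms of $\mathrm{Op}(a)u$ are negligible.*

*Proof.* We first show that on $\operatorname{supp}a$, for every $k$,
$$|Wu(y,\xi)|\le C_k\,\varepsilon^{-1}(1+\|u\|_0)\langle\xi\rangle^{-k}. \tag{9}$$
Choose $j\ge\max(k,j_0,1)$ with $\|u\|_{2k+2}\le\varepsilon^{-j}$. For $|\xi|\ge\varepsilon^{-j}$, use (7) with index $k+1$. For $|\xi|\le\varepsilon^{-1/j}$, use (7) with index $0$. In between, use the hypothesis.

Given $M$, choose a polynomial $Q$ with $Q(\zeta)\hat\varphi(\zeta)=1+O(|\zeta|^M)$ at $0$. Then $Q(D)\varphi$ has integral $1$ and vanishing moments of orders $1,\dots,M-1$. Put $h=\langle\xi\rangle^{-1/2}$ and $a_1=Q(hD_x)a$. Taylor's formula gives
$$a(x,\xi)=h^{-n}\int a_1(y,\xi)\,\varphi\big((x-y)/h\big)\,dy+O(\omega\langle\xi\rangle^{m-M/2}),$$
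with the error supported in $|x|\le\varepsilon^{-j_0}+1$. Hence the integral in (8) equals
$$h^{-n}\int a_1(y,\xi)\,Wu(y,\xi)\,dy+O\big(\omega\,\varepsilon^{-nj_0}\|u\|_0\langle\xi\rangle^{m-M/2}\big).$$
Since $\operatorname{supp}a_1\subset\operatorname{supp}a$, the first estimate in (8) follows from (9).

By the adjoint expansion, $\mathrm{Op}(a)=\mathrm{Op}(\bar b)^*$ modulo $\mathrm{Op}\,\mathbf S^{-k}$, for some $b\in\mathbf S^m$ supported in $\operatorname{supp}a$. The Fourier transform of $\mathrm{Op}(\bar b)^*u$ is the integral in (8) with $b$ in place of $a$. This gives the second estimate. For the last assertion, apply (8) to the symbols in (6). ∎

**Lemma 2.** *Let $u\in\mathcal H$, let $X$ be a covector, and let $r$ be a slow radius. If $a\in\mathbf S^m$ is negligible on $B(X,r)$, then $X$ is regular for $\mathrm{Op}(a)u$.*

*Proof.* For $(y,\eta)\in B(X,r/2)$ we have $W(\mathrm{Op}(a)u)(y,\eta)=(2\pi)^{-n}\int\hat u(\xi)k(\xi)\,d\xi$, where
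$$k(\xi)=\int e^{ix\cdot(\xi-\eta)}a(x,\xi)\,\varphi\big(\langle\eta\rangle^{1/2}(x-y)\big)\,dx .$$
If $|\xi-\eta|\le\langle\eta\rangle^{3/4}$, only values of $a$ in $B(X,r)$ occur. So $k$ is negligible on this set, which has moderate volume. Elsewhere, $M$ integrations by parts give
$$|k(\xi)|\le\omega\langle\xi\rangle^m\big(\langle\eta\rangle^{1/2}/|\xi-\eta|\big)^M\le\omega\langle\xi\rangle^m|\xi-\eta|^{-M/3}.$$
There $\langle\xi\rangle\le2|\xi-\eta|^{4/3}$, and $|\xi-\eta|$ exceeds a fixed negative power of $\varepsilon$. Thus $\|k\|_{L^2}$ is negligible, uniformly in $(y,\eta)$. ∎

**Proposition 3.** *Let $u\in\mathcal H$ and $a\in\mathbf S^m$, and let $X$ be a covector. If $X$ is regular for $u$, then it is regular for $\mathrm{Op}(a)u$. The converse holds if $a$ is hypoelliptic at $X$.*

*Proof.* Let $Wu$ be negligible on $B(X,r)$, and let $\chi$ be the cutoff for $(X,r)$. By Lemma 1, $\mathrm{Op}(a)\mathrm{Op}(\chi)u$ is negligible. On $B(X,r/3)$, the symbol of $\mathrm{Op}(a)\mathrm{Op}(1-\chi)$ is $O(\omega\langle\xi\rangle^{-k})$ for every $k$, and hence is negligible. Lemma 2 gives the first assertion.

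For the converse, write $X=(x,\xi)$ and put
$$b=a/a(X),\qquad\tilde b(z)=b(x+z',\ \xi+\langle\xi\rangle z''),\qquad z=(z',z''),\ |z|\le\tfrac12 .$$
All derivatives of $\tilde b$ are $O(\varepsilon^{-N})$ with a single integer $N\geq1$, and they are slow at $z=0$. Taylor's formula of order $Nj$ shows that each derivative is slow on $|z|\le\varepsilon^{1/j}$. In particular, those of order at most $j$ are bounded there by $\varepsilon^{-1/j}$.

By the diagonal principle, $b$ satisfies the estimates of $\mathbf S^0$ on a ball $B(X,r)$ of slow radius. Since $b(X)=1$, we may shrink $r$ so that $|b|\ge\frac12$ on this ball.

Let $b_0\in\mathbf S^0$ be the product of $b$ and the cutoff for $(X,r)$. Lemma 2, applied to $b-b_0$ times a power of $\varepsilon$, shows that $X$ is regular for $v=\mathrm{Op}(b_0)u$. Choose a slow radius $r'\le r/3$ with $Wv$ negligible on $B(X,r')$, and let $\chi$ be the cutoff for $(X,r')$. Define
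$$c_0=\frac\chi{b_0},\qquad c_k=-\frac1{b_0}\sum_{l<k}\ \sum_{|\alpha|=k-l}\frac{\partial_\xi^\alpha c_l\,D_x^\alpha b_0}{\alpha!}.$$
Then $c_k\in\mathbf S^{-k}$ is supported in $B(X,r')$, and
$$\mathrm{Op}(\chi)u=\sum_{k<M}\mathrm{Op}(c_k)v+\mathrm{Op}(e_M)u,\qquad e_M\in\mathbf S^{-M}.$$
The sum is negligible by Lemma 1. The last term has $H^M$ norm at most $\omega\|u\|_0$. Since $M$ is arbitrary, $\mathrm{Op}(\chi)u\in\mathcal H^\infty$. By Lemma 2, $X$ is also regular for $\mathrm{Op}(1-\chi)u$. Hence it is regular for $u$. ∎

## 3. Proof of Theorem A

The implication (b)⇒(c) follows from (7), and (c)⇒(a) follows from Proposition 3.

Assume (a). Then, for each $j$ and small $\varepsilon$,
$$|Wu|\le\varepsilon^j\quad\text{on }K^{\varepsilon^{1/j}}\cap Z_j. \tag{10}$$
Otherwise, along a sequence of values of $\varepsilon$, there would be points of $K$ within $2\varepsilon^{1/j}$ of points violating (10). They would form a singular covector.

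The diagonal principle now gives a slow radius $r$ such that
$$Wu\text{ is negligible on }K^r\cap Z_j\text{ for every }j. \tag{11}$$
After shrinking $r$ by a constant factor, $K^r$ lies over a compact subset of $\Omega$. Take $\psi\in C_c^\infty(\Omega)$ equal to $1$ near that set. Let $\chi$ be the cutoff for $(K,r)$, and put $A=\mathrm{Op}(\chi)\psi$.

The kernel of $A$ has compact support in $\Omega\times\Omega$, and $Au\in\mathcal G^\infty$ by Lemma 1. The symbol of $A$ is $\chi$ modulo $\mathbf S^{-1}$, so it equals $1+O(\omega\langle\xi\rangle^{-1})$ on $K$. This proves (b).

This symbol also meets the convention of [GH] that one slow net bounds all seminorms for all $\varepsilon\in(0,1]$. Indeed, $r=c\,\varepsilon^{1/j_\varepsilon}$ with $1\le j_\varepsilon\to\infty$, and every power of $1/r$ is at most a constant times $\varepsilon^{-1/\sqrt{j_\varepsilon}}$.

**(i)** If $(x_0,\xi_0)\notin\mathrm{WF}_g(u)$, then $\tau(D)(\phi u)\in\mathcal H^\infty$ for a test function $\phi$ with $\phi(x_0)=1$ and a conic cutoff $\tau$ at $\xi_0$. Proposition 3, applied to $\tau$ and then to $\phi$, gives (a) on a conic neighbourhood. Conversely, assume (a) on such a neighbourhood $K$. Apply the first estimate in (8) to a product $\phi(x)\tau(\xi)$ supported in $K$. This gives the estimate defining the complement of $\mathrm{WF}_g(u)$.

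**(ii)** By [V1, Definition 3.1 and Lemmas 3.3, 3.4], Vernaeve's condition says that there is a compactly supported $v\in\mathcal G(\Omega)$ such that, for every $j$:

* $u-v$ is negligible on $\{|x-x_\varepsilon|\le\varepsilon^{1/j}\}$;
* $\hat v$ is negligible on $\{|\xi|\ge\varepsilon^{-1/j},\ |\xi/|\xi|-\vartheta_\varepsilon|\le\varepsilon^{1/j}\}$.

Assume this. Let $X$ be a covector on the ray, and let $(y,\eta)\in B(X,\varepsilon^{1/j})$. Then $W(u-v)(y,\eta)$ is negligible, and
$$|Wv(y,\eta)|\le\int|\hat v(\xi)|\,\big|\hat\varphi\big(\langle\eta\rangle^{-1/2}(\eta-\xi)\big)\big|\,d\xi .$$
The first factor is negligible where $|\xi-\eta|\le\langle\eta\rangle^{3/4}$, and the second is negligible elsewhere. Both have moderate $L^1$ norms. So (a) holds.

Conversely, assume (11). Take $\phi_0\in C_c^\infty(\{|x|<1\})$ equal to $1$ near $0$, and put
$$\phi(x)=\phi_0\big(10(x-x_\varepsilon)/r\big),\qquad\tau(\xi)=(1-\phi_0(\xi))\,\phi_0\big(10(\xi/|\xi|-\vartheta_\varepsilon)/r\big).$$
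The product $\phi\tau$ lies in $\mathbf S^0$ and is supported in $K^r$. By (8), $v=\phi u$ has both required properties.

**(iii)** Let $K_j$ be the conic set over $\overline{\Omega'}$ of points whose image under $\pi$ has distance at least $1/j$ from $\mathrm{WF}_g(u)$. By (i), $K_j$ satisfies (a), and hence (10) with the same $j$. By the diagonal principle, the net $K_{j_\varepsilon}$ satisfies (a) for some $j_\varepsilon\to\infty$. The operator given by (b) is then micro-elliptic at every point over $\Omega'$ outside $\mathrm{WF}_g(u)$. ∎

## 4. An escape function and an energy estimate

We work in setting (E), and in this section we allow $T=0$. Fix a covector $X$, a net of closed sets $F$, and a slow radius $\mu$. Put $\ell=\min(1,d(\cdot,F))$, with $\ell=1$ if $F$ is empty. Define the *cost* of a Lipschitz curve $\gamma:[0,t]\to\mathbb R^{2n}$ by
$$J(\gamma)=e(\gamma)+\int_0^t\ell(\gamma(s))\,ds .$$
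For $t\ge0$, put
$$V(t,Y)=\inf_\gamma\big\{J(\gamma)+d(\gamma(t),Y)\big\},\qquad R(t)=\{Y:V(t,Y)<\mu\},$$
where $\gamma$ ranges over the curves on $[0,t]$ with $\gamma(0)=X$. In particular, $V(0,Y)=d(X,Y)$.

Let $\omega$ bound $|H|_g$ and the $S^1$ seminorms of $p$ and $\partial_tp$ involving at most two derivatives. Then
$$\text{a geodesic of length }l,\text{ traversed in time }\delta,\text{ costs at most }l+(\omega+1)\delta. \tag{12}$$

**Lemma 4.** *There are a slow radius $r$ and a real smooth function $v(t,Y)$, with $v,\partial_tv\in\mathbf S^0$ uniformly for $0\le t\le T$, such that*
$$|v-\min(V,1)|\le\mu/10,\qquad(\partial_t+H)v\le0\ \text{ on }F^r .$$

*Proof.* The function $V$ is $1$-Lipschitz in $Y$. Extending a curve by a constant gives $V(t+s,Y)\le V(t,Y)+(\omega+1)s$. Truncating a curve gives $V(t,Y)\le V(t+s,Y)+\omega s$, because the length of the removed piece is at most its defect plus $\omega s$. So $V$ is also Lipschitz in $t$.

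Let $Y(\cdot)$ be an integral curve of $H$, and let $\gamma$ be a curve on $[0,t]$ starting at $X$. Join $\gamma(t)$ to $Y(t+\delta)$ by a minimizing geodesic in time $\delta$, and then follow $Y$. Using (12), letting $\delta\to0$, and taking the infimum over $\gamma$, we get
$$V(t+s,Y(t+s))\le V(t,Y(t))+\int_t^{t+s}\ell(Y(s'))\,ds' .$$
The same inequality holds for $\tilde V=\min(V,1)$. Hence $(\partial_t+H)\tilde V\le\ell$ wherever $\tilde V$ is differentiable, which is almost everywhere.

Take $0\le\rho_1\in C_c^\infty(0,1)$ of integral $1$, and set
$$v_0(t,\cdot)=\int M_r\big[\tilde V(t+rs,\cdot)\big]\rho_1(s)\,ds .$$
This is an average of the functions $\tilde V\circ\Psi$, where
$$\Psi(t,x,\xi)=(t+rs,\ x+ry,\ \xi+r\langle\xi\rangle\eta).$$
By the symbol bounds, $d\Psi(\partial_t+H)$ differs from the value of $\partial_t+H$ at the image point by a vector with no $t$-component and of $g$-length $O(\omega r)$. Since $\tilde V$ and $\ell$ are $1$-Lipschitz in $Y$, differentiation under the integral gives
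$$(\partial_t+H)v_0\le\ell+C\omega r .$$
The Lipschitz bounds also give $|v_0-\tilde V|\le C\omega r$. Here $C$ depends only on $n$. Now take
$$r=\frac{\mu}{10(C+1)\omega(1+T)},\qquad v=v_0-(C+1)\omega rt .$$
The two inequalities follow, because $\ell\le r$ on $F^r$. The symbol bounds follow from those for $M_r$, with one more factor $1/r$ for the $t$-derivative. ∎

**Proposition 5.** *Assume the following, uniformly for $0\le t\le T$.*

1. *$R(t)\subset Z_j$ for a fixed $j$.*
2. *$Wf(t)$ is negligible on $R(t)$, and $Wu(t)$ is negligible on $R(t)\setminus F$.*
3. *$\sigma(t,\cdot)\ge-\Lambda(t)$ on $R(t)$. Here $\Lambda$ is real and continuous, $\sup|\Lambda|$ is slow, and $w(t)=\exp(2\int_0^t\Lambda)$ has moderate supremum.*
4. *Either $Wu(T)$ is negligible on $R(T)$, or $w(T)$ is negligible.*

*Then $X$ is regular for $u(0)$.*

*Proof.* The results of Section 2 apply at every net of times, so the estimates below are uniform in $t$.

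Choose smooth nonincreasing functions $\theta_0,\theta_1,\dots$ that equal $1$ on $(-\infty,\frac14]$, are supported in $(-\infty,\frac34)$, and satisfy $\theta_{k+1}=1$ near $\operatorname{supp}\theta_k$. With $v$ and $r$ from Lemma 4, put
$$\chi_k=\theta_k(v/\mu),\qquad A_k=\mathrm{Op}(\chi_k),\qquad E_k(t)=\|A_ku\|_0^2 .$$
Both $\chi_k$ and $\partial_t\chi_k$ are supported in
$$U_k(t)=\{v(t,\cdot)/\mu\in\operatorname{supp}\theta_k\}\subset R(t).$$
Also $\chi_{k+1}=1$ near $U_k$, and $(\partial_t+H)\chi_k\ge0$ on $F^r$.

Since $\partial_tu=-iPu+if$, we have
$$\tfrac12E_k'+\Lambda E_k=\operatorname{Re}(Gu,u)+\operatorname{Re}(iA_kf,A_ku),$$
where
$$G=A_k^*\Big(\frac{P-P^*}{2i}+\Lambda\Big)A_k+A_k^*\big(\partial_tA_k+i[P,A_k]\big).$$
The term containing $f$ is negligible by Lemma 1. The operator $(P-P^*)/2i$ has symbol $\sigma$ modulo $\mathbf S^{-1}$. So $G$ lives on $U_k$, and its symbol modulo $\mathbf S^{-1}$ is
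$$b=(\sigma+\Lambda)\chi_k^2+\chi_k(\partial_t+H)\chi_k .$$

Let $\kappa$ be the cutoff for $(F,r)$. Then $\kappa b\ge0$. The symbol $(1-\kappa)b$ is supported in $R(t)\setminus F$, so $\mathrm{Op}((1-\kappa)b)u$ is negligible by Lemma 1.

The operator $G_1=G-\mathrm{Op}((1-\kappa)b)$ lives on $U_k$. It therefore differs negligibly from $A_{k+1}^*G_1A_{k+1}$. Its symbol is $\kappa b$ modulo $\mathbf S^{-1}$. The sharp Gårding inequality gives
$$\operatorname{Re}(Gu,u)\ge-\omega_k\|A_{k+1}u\|_{-1/2}^2-O(\varepsilon^\infty),$$
where $\omega_k$ is slow and $O(\varepsilon^\infty)$ denotes a negligible net.

Take $\beta\in C_c^\infty(\{|\xi|<\frac12\})$ equal to $1$ for $|\xi|\le\frac14$. The symbol $\beta(\varepsilon^{1/j}\xi)$ lies in $\mathbf S^0$ and vanishes near $Z_j$. So $\beta(\varepsilon^{1/j}D)A_{k+1}u$ is negligible, and
$$\|A_{k+1}u\|_{-1/2}^2\le4\varepsilon^{1/j}E_{k+1}+O(\varepsilon^\infty).$$
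With $c=1/(2j)$ we obtain, for each $k$,
$$(wE_k)'\ge-\varepsilon^c\,wE_{k+1}-O(\varepsilon^\infty).$$

By hypothesis 4 and Lemma 1, $w(T)E_k(T)$ is negligible. Put $m_k=\sup_t wE_k$. Integration from $t$ to $T$ gives
$$m_k\le T\varepsilon^c\,m_{k+1}+O(\varepsilon^\infty).$$
Each $A_k$ has slow norm on $L^2$, so $m_k=O(\varepsilon^{-N})$ with $N$ independent of $k$. Since $T$ is slow, iteration shows that $m_0$ is negligible.

Thus $A_0(0)u(0)$ is negligible in $L^2$. Also $\chi_0(0,\cdot)=1$ on $B(X,\mu/10)$. The conclusion follows from (7) and Lemma 2. ∎

## 5. Proofs of the propagation theorems

### Reduction of (S) to (E)

Take $\phi\in C_c^\infty(\Omega)$ real and equal to $1$ near the relevant compact subset of $\Omega$, and take $\psi$ as in Section 2. Put
$$\Theta=\langle D\rangle^{(m-1)/2},\qquad P_1=\Theta^{-1}\mathrm{Op}\big(\phi(p+q)\big)\Theta^{-1},\qquad u_1=\Theta(\psi u).$$
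These form a time-independent instance of (E), with real principal part $\langle\xi\rangle^{1-m}\phi p$.

Near the compact set, Proposition 3 shows that $u_1$ and $P_1u_1$ have the same singular covectors as $u$ and $Pu$, respectively. The field $H$ is unchanged there. Since $\Theta$ is self-adjoint, $\sigma$ changes there by a slow symbol of order $-1$. On each $Z_j$ this change is $O(\varepsilon^c)$ for some $c>0$, so it affects none of our conditions. We may therefore work in (E).

### Proof of Theorem B

Put $F_k=\{Y\in K:|Wu(Y)|\ge\varepsilon^k\}$, and let $J_k$ be the corresponding cost. Call a curve $\gamma:[0,T']\to K$ with $\gamma(0)=X$ and $T'\le T$ *complete* if $T'=T$ or $\gamma(T')\in\partial K$.

**Claim.** For some $k$ and all small $\varepsilon\in I$, there is a complete curve with $J_k(\gamma)\le\varepsilon^{1/k}$.

Suppose not. Choose $\varepsilon_k\downarrow0$ in $I$ such that no such curve exists for the pair $(k,\varepsilon_k)$. On this sequence take $F=F_k$ and $\mu=\varepsilon_k^{1/k}$. Then $\mu$ is a slow radius.

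We have $R(T)=\emptyset$. Otherwise some curve on $[0,T]$ starting at $X$ has cost less than $\mu$. Stopping it when it first meets $\partial K$, if it does, gives a complete curve of cost less than $\mu$.

We also have $R(t)\subset K$ for $t<T$. Otherwise, by (12), some curve of cost less than $\mu$ reaches a point outside $K$ before time $T$. Stopping it at $\partial K$ again gives a contradiction.

By (10), $Wf$ is negligible on $K$. By construction, $Wu$ is negligible on $K\setminus F$. So Proposition 5 applies with the constant $\Lambda=\max(0,-\min_K\sigma)$. It shows that a restriction of $X$ is regular, which is a contradiction. This proves the claim.

Fix $k$ and $\gamma$ as in the claim, and put $\delta=\varepsilon^{1/(2k)}$. Assertion 3 and the bound on $e(\gamma)$ hold. In a time interval of length $\delta$, the curve moves a distance at most $\omega\delta+\delta^2$. Since $\int\ell(\gamma)\le\delta^2$, every such interval contains a time at which $\gamma$ is within $\delta$ of $F_k$.

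Hence every point of $\gamma$ is within $(\omega+2)\delta$ of $F_k\cup\{X\}$. Since $X$ satisfies (2), all points of $\gamma$ satisfy (2) with one common $j$. This proves assertion 2.

Finally, suppose the bound on $p$ fails for every $c>0$. Then there is a net of times $t$ such that $\langle\xi\rangle^m/|p|$ is slow at a restriction of $\gamma(t)$. The symbol $p+q$ is hypoelliptic at this covector, which is regular for $Pu$ and singular for $u$. This contradicts Proposition 3. ∎

### Proof of Theorem C

Put $\Gamma(t)=\int_0^t\sigma(s,\gamma(s))\,ds$. We first prove the following statement, which makes no assumption on $\gamma(0)$.

> $(*)$ Let $\gamma$ be stable, let $f$ be regular along $\gamma$, and assume (4). If $\gamma(T)$ is regular for $u(T)$, or if $\Gamma(T)/L\to+\infty$, then $\gamma(0)$ is regular for $u(0)$.

Take $X=\gamma(0)$ and $F=\mathbb R^{2n}$, so that cost equals defect. Let $M\ge1$ be a slow bound for the linearized flow. Consider a curve $\tilde\gamma$ starting at $X$ with $e(\tilde\gamma)<\mu$. Let $\Delta(t)$ be the maximum over $s\le t$ of the length of the vector $\tilde\gamma(s)-\gamma(s)$, measured by $g$ at $\gamma(s)$.

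As long as $\Delta\le\frac12$, Taylor's formula for $H$ and Duhamel's formula give
$$\Delta\le M(2\mu+\omega T\Delta^2)$$
for a slow net $\omega$. If $\mu\le\big(16M^2\omega(1+T)\big)^{-1}$, this inequality excludes the value $\Delta=3M\mu$. By continuity $\Delta<3M\mu$, and therefore
$$R(t)\subset B(\gamma(t),7M\mu).$$

For each $j$ we have $|Wf(t)|\le\varepsilon^j$ on $B(\gamma(t),\varepsilon^{1/j})$, uniformly in $t$. Otherwise a sequence of bad times would contradict the regularity of $f$. By the diagonal principle, we can choose the slow radius $\mu$ so small that:

* $Wf(t)$ is negligible on $B(\gamma(t),7M\mu)$, uniformly in $t$;
* these balls lie in a fixed $Z_j$, and $\sigma(t,\cdot)$ varies by at most $1/(1+T)$ on each of them;
* $Wu(T)$ is negligible on the last ball, if $\gamma(T)$ is regular for $u(T)$.

Take $\Lambda(t)=-\sigma(t,\gamma(t))+1/(1+T)$. Then $w(t)\le e^{2-2\Gamma(t)}$, and Proposition 5 proves $(*)$.

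Now let $\gamma(0)$ be singular, and assume (4). If $\gamma(t)$ is not singular for some net $t$, then a restriction of it is regular. Applying $(*)$ on $[0,t]$ gives a contradiction.

Conversely, suppose (4) fails, and let $t_*$ minimize $\Gamma$. Along a sequence, $\Gamma(t_*)/L\to-\infty$. Reverse time on $[0,t_*]$, replacing $P(s)$ by $-P(t_*-s)$. The new integral of $\sigma$ is
$$\tilde\Gamma(s)=\Gamma(t_*-s)-\Gamma(t_*)\ge0,$$
and $\tilde\Gamma(t_*)/L\to+\infty$. By $(*)$, $\gamma(t_*)$ is regular for $u(t_*)$ along this sequence. So it is not singular.

Finally, assume (5). Apply Gronwall's inequality to Hamilton's equations, and to their linearization in the variables $(\delta x,\delta\xi/\langle\xi\rangle)$. It shows that $\langle\xi\rangle$ changes by a factor $e^{o(L)}$ and that the linearized flow has norm at most $e^{o(L)}$. Also, $x$ moves by $o(L)$. So the flow maps covectors to covectors, and its curves through covectors are stable. Since $\int_0^T\sup|\sigma|\,dt=O(L)$, the first part applies in both time directions. ∎

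### Proof of Theorem D

Put $\mathcal U=S^*\Omega\setminus\mathrm{WF}_g(Pu)$, and let $z_0\in\mathrm{WF}_g(u)\cap\mathcal U$. Choose a compact ball $B\subset\mathcal U$ of radius $2\delta$ about $z_0$. Choose $C\ge1$ bounding $|h_\varepsilon|$ and $|\partial_xp_\varepsilon|$ on $B$, and put $T=\delta/C$.

By Theorem A(i), for each $k>2/\delta$ there is a singular covector $X^k=(x^k,\xi^k)$ with $|\pi X^k-z_0|\le1/k$. The net
$$K=\pi^{-1}(B)\cap\{|\xi^k|^{1/2}\le|\xi|\le|\xi^k|^2\}$$
contains no singular covector of $Pu$, again by Theorem A(i). Theorem B gives curves $\gamma^k$ in $K$ starting at $X^k$.

On these curves $|p|\le\varepsilon^c\langle\xi\rangle^m$, so $H$ differs from $|\xi|^{1-m}H_p$ by $o(1)$ in $g$-norm. Thus $z^k=\pi\gamma^k$ satisfies
$$z^k(t)-z^k(s)=\int_s^th_\varepsilon(z^k(s'))\,ds'+o(1) \tag{13}$$
uniformly in $s,t$, as $\varepsilon\to0$. It moves by at most $\delta+o(1)$, while $\log|\xi|$ changes by $O(1)$. So $\gamma^k$ does not reach $\partial K$, and it is defined on all of $[0,T]$.

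By Theorem A(i), all limit points of $z^k_\varepsilon(t_\varepsilon)$ lie in $\mathrm{WF}_g(u)$. Choose $\varepsilon_k<1/k$ such that the curve $z^k_{\varepsilon_k}$ lies within $1/k$ of $\mathrm{WF}_g(u)$, the error in (13) is at most $1/k$, and $|p_{\varepsilon_k}|\le1/k$ on the curve.

By (13) and the Arzelà–Ascoli theorem, a subsequence converges uniformly to a Lipschitz curve $z:[0,T]\to\mathrm{WF}_g(u)\cap B$ with $z(0)=z_0$. If $p_\varepsilon\to p_0$ locally uniformly, then $p_0(z)=0$.

Fix $t$ and $\delta'>0$. By (13), the difference quotients of $z$ over short intervals at $t$ lie in
$$\overline{\operatorname{conv}}\,\{h_\varepsilon(z'):\varepsilon<\delta',\ |z'-z(t)|<\delta'\}.$$
Hence $\dot z(t)\in\mathcal F(z(t))$ wherever the derivative exists.

The step $T$ can be chosen bounded below for $z_0$ in any compact subset of $\mathcal U$. Repeating the construction therefore gives a curve that exists for all positive times or leaves every such subset. For negative times, apply the argument to $-P$. ∎

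## 6. Sharpness

**Example 1: $\Sigma$ is strictly finer than the earlier wave front sets.** Let $u=e^{i\lambda x}$ on $\mathbb R$, with $\lambda=\varepsilon^{-s}$ and $s>0$. Then
$$|Wu(y,\eta)|=\langle\eta\rangle^{-1/2}\big|\hat\varphi\big(\langle\eta\rangle^{-1/2}(\eta-\lambda)\big)\big| .$$
So $\Sigma(u)$ consists of the covectors with $\xi/\lambda=1+O(\varepsilon^c)$ for some $c>0$. These sets are disjoint for different $s$. By Theorem A, neither $\mathrm{WF}_g(u)$ nor Vernaeve's set depends on $s$.

Propagation needs this extra information. The functions $\exp(i\varepsilon^{t-s}x)$ solve $\partial_tu+Lx\,\partial_xu=0$. For $s=1$ and $s=2$, the initial data have the same wave front sets in both earlier senses. At $t=1$, the first solution is smooth and the second is singular everywhere.

Unlike in (1), $\varepsilon$-independent operators do not suffice in Theorem A. Take $u=e^{ix/\varepsilon}$ and $K=\{(0,\varepsilon^{-2})\}$, so that (a) holds. A fixed symbol $a\in S^0$ with $|a(0,\varepsilon^{-2})|\ge\frac12$ for all small $\varepsilon$ is also hypoelliptic at the singular covector $(0,\varepsilon^{-1})$. Hence $a(x,D)u\notin\mathcal G^\infty$.

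**Example 2: singularities can leave every exact bicharacteristic.** Fix $\nu>0$ and choose real smooth functions as follows:

* $b:\mathbb R\to[0,1]$ is supported in $(0,1)$ and equals $1$ on $[\frac13,\frac23]$;
* $k(t)=1$ for $t\le\frac13$, and $k(t)=-1$ for $t\ge\frac23$;
* $\beta\in C_c^\infty(\mathbb R)$ satisfies $\beta(y)=y$ on $[-2,2]$;
* $0\ne\phi\in C_c^\infty(-1,1)$ is a Gevrey function with $|\hat\phi(\eta)|\le Ce^{-|\eta|^{1/2}}$.

Put $\lambda=\varepsilon^{-\nu}$ and $s(t)=\lambda^{1-b(t)}\ge1$. On $\mathbb R^2_{y,z}$ define
$$u=s^{1/2}\phi(sy)\,\phi(z)\exp\big(iL^3(k(t)sy+\lambda z)\big),$$
$$P(t)=\nu Lb'(t)\big(\beta(y)D_y-\tfrac i2\beta'(y)\big)-L^3k'(t)\beta(y).$$
We have $\dot s/s=-\nu Lb'$, and $s=1$ on $\operatorname{supp}k'$, and $|y|\le1$ on $\operatorname{supp}u$. Direct differentiation gives $(D_t+P)u=0$.

The operator $P$ is slow and formally self-adjoint, with $\sigma=0$. Both integrals in (5) are at most $C\nu L$, with $C$ independent of $\nu$. The principal symbol is $\nu Lb'(t)\beta(y)\eta$. Since $\int_0^1b'=0$, its flow satisfies $\Phi_1=\mathrm{id}$.

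For $t\le0$ we have $u=u_+$, and for $t\ge1$ we have $u=u_-$, where
$$|\hat u_\pm(\eta,\zeta)|=\lambda^{-1/2}\,|\hat\phi(\eta/\lambda\mp L^3)|\,|\hat\phi(\zeta-L^3\lambda)| .$$
Outside any fixed conic neighbourhood of $(\pm1,1)$, this is at most
$$C\exp\Big(-c\big(L^3+|(\eta,\zeta)|/\lambda\big)^{1/2}\Big),$$
which is negligible with every polynomial weight. So $(\pm1,1)$ is the only direction that can occur in $\mathrm{WF}_g(u_\pm)$. Also $\|\partial_z^lu_\pm\|_0\ge c_l\lambda^l$ for every $l$, so $u_\pm\notin\mathcal G^\infty$. Thus
$$\Phi_1=\mathrm{id},\quad\text{while }\mathrm{WF}_g(u(0))\text{ and }\mathrm{WF}_g(u(1))\text{ are nonempty and disjoint.}$$

Hence stability cannot be omitted from Theorem C, and the threshold $o(L)$ in (5) is sharp.

Now regard $D_t+P$ as an operator on $\mathbb R^3$ in setting (S). Every exact bicharacteristic that starts at a singular covector over $t=-1$ returns to the same $(y,z,\eta,\zeta)$ at $t=2$, where it is regular. So the defect in Theorem B cannot be taken to be zero.
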